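\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{hyperref}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Protecting and converting Higgs excitations in a two-cavity quantum gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lifetime of a Higgs mode depends on its coupling to Goldstone excitations. We determine this coupling exactly for the three-mode model of a Bose-Einstein condensate in two optical cavities, where a detuning imbalance gives the Goldstone mode a tunable mass. The imbalance removes the U(1) symmetry but leaves a deformed conserved charge, which yields the complete spectrum for any atom number. A Higgs oscillation of finite amplitude can then decay in only one window of detunings, which we find in closed form. Outside this window the population of the Goldstone mode is bounded uniformly in time and in the atom number. Inside it, we obtain the exact mean-field growth rate and the peak height of the light burst in the initially empty cavity.
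\end{abstract}

\maketitle

The frequencies of collective excitations characterize an ordered phase, while their interactions decide how long they can be observed. This matters most for the Higgs mode, which can lose its energy to Goldstone excitations \cite{Pekker,Podolsky}.

Consider a complex order parameter in a sombrero potential. A deformation that favors one axis raises the Goldstone frequency $\omega_G$ from zero. A Higgs oscillation at frequency $\omega_H$ then drives the Goldstone mode parametrically, and one expects an instability whenever $2\omega_G/\omega_H$ is near an integer. Further channels, such as one Higgs quantum turning into four Goldstone quanta, become resonant at other mass ratios.

L\'eonard \emph{et al.} observed both modes in a supersolid formed by a condensate in two crossed cavities, and tuned the Goldstone mass through the cavity detunings \cite{Leonard1,Leonard2}. They described the frequencies in linearized mean-field theory and left the coupling of the modes and their decay channels open. Lang, Piazza and Zwerger computed the residual Goldstone mass and the thermal damping from a quadratic action \cite{Lang}. In other systems, Higgs decay into massive Goldstone pairs has been studied for anisotropic magnets \cite{Su}, most recently by perturbative two-dimensional spectroscopy \cite{Vlasiuk}, and a long-lived Higgs mode has been resolved in a mesoscopic circuit \cite{Miao}. The closest precedent for our work is due to Libanov, Rubakov and Troitsky \cite{LRT}. For a quartic field theory with softly broken O(2) symmetry, they showed that classical integrability cancels the tree amplitudes at rest in the ordered phase, except for the decay into two particles.

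Here we solve the two-cavity model beyond the linear regime, at any imbalance and any coupling above threshold. Our main result is a necessary and sufficient condition for the decay of a finite Higgs oscillation. It is nonperturbative and refers to the full quantum evolution for all times. The algebraic tool is the known bosonic Richardson-Gaudin model \cite{Gaudin,Dukelsky,Ortiz}, which has been applied to isotropic spin-1 condensates \cite{Lamacraft,Kastner}. To our knowledge, its identification with the imbalanced cavity system and the decay results derived from it are new.

We start from the reduced model of Ref.~\cite{Leonard2}. The $N$ atoms occupy the condensate mode $\hat c_0$ and two density-wave modes $\hat c_{1,2}$ of recoil energy $\hbar\omega$. With the fast cavity fields eliminated, the Hamiltonian is
\begin{equation}
\frac{\hat H}{\hbar\omega}=\sum_{i=1,2}\Bigl[\hat n_i-\frac{\hat X_i^2}{4N\mu_i}\Bigr],
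\label{H}
\end{equation}
where $\hat n_a=\hat c_a^\dagger\hat c_a$ and $\hat X_i=\hat c_i^\dagger\hat c_0+\hat c_0^\dagger\hat c_i$. The parameter $\mu_i=|\Delta_i|/\Delta_{\rm cr}$ is the detuning of cavity $i$ in units of its critical value $\Delta_{\rm cr}=4\lambda^2/\omega$, with $\lambda$ the Raman coupling. The field in cavity $i$ is proportional to $\hat X_i$. The supersolid lies at $\mu_1=\mu_2<1$. We take $\mu_1<1$ and an imbalance $d=\mu_2-\mu_1>0$, so that cavity 1 is bright and cavity 2 is empty in the mean-field ground state. Mode 1 then carries the Higgs excitation and mode 2 the massive Goldstone excitation. Their linear frequencies follow as for the Dicke model \cite{Emary},
\begin{equation}
\omega_H=\omega\frac{\sqrt{1-\mu_1^2}}{\mu_1},\qquad
\omega_G=\omega\frac{1+\mu_1}{2\mu_1}\sqrt{\frac{d}{\mu_2}} .
\label{freq}
\end{equation}

At $d=0$ the U(1) generator $\hat C=-i(\hat c_1^\dagger\hat c_2-\hat c_2^\dagger\hat c_1)$ is conserved. At $d\neq0$ it is not, but the operator
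\begin{equation}
\hat Q=\hat C^2+\frac{d}{\mu_2}\hat X_2^2-4Nd\,\hat n_2
\label{Q}
\end{equation}
commutes with $\hat H$ for every $N$. The model is therefore integrable, and its full spectrum can be written down. Choose parities $\nu_0,\nu_1,\nu_2\in\{0,1\}$ with $N=2P+\nu_0+\nu_1+\nu_2$. Put $\mu_0=0$ and $\zeta_a=(1+2\nu_a)/4$. For each way of distributing $P$ roots $u_\alpha$ over the intervals $(0,\mu_1)$, $(\mu_1,\mu_2)$ and $(\mu_2,\infty)$, the equations
\begin{equation}
\sum_{a}\frac{\zeta_a}{u_\alpha-\mu_a}+\sum_{\beta\ne\alpha}\frac1{u_\alpha-u_\beta}=N
\label{bethe}
\end{equation}
have exactly one solution. These solutions give all eigenvalues of $\hat H/\hbar\omega$,
\begin{equation}
N-\nu_0-\sum_{i=1,2}\frac{\nu_0+\nu_i+2\nu_0\nu_i}{4N\mu_i}-\frac{2\zeta_0}{N}\sum_\alpha\frac1{u_\alpha}.
\label{levels}
\end{equation}

The charge also imposes a selection rule. Near the ground state, $\hat Q$ measures the number of Goldstone quanta with a prefactor proportional to
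\begin{equation}
\delta=\mu_2-\frac{1+\mu_1}{2}.
\label{delta}
\end{equation}
For $\delta\ne0$, all resonant conversion terms vanish to every order of mean-field perturbation theory. The exception $\delta=0$ is exactly the resonance $\omega_H=2\omega_G$. It occurs when the detuning of the empty cavity lies midway between that of the bright cavity and the critical detuning.

We now turn to finite amplitudes. Let all atoms start in one orbital $(\psi_0,\psi_1,0)$ whose mean-field energy per atom lies $\hbar\omega E$ above the minimum. We assume $0<E<(1-\mu_1)^2/4\mu_1$, so that the order parameter oscillates within one well. The exact evolution under Eq.~(\ref{H}) then obeys
\begin{equation}
\boxed{\;\sup_{N}\,\sup_{t}\,\langle\hat n_2(t)\rangle<\infty
\quad\Longleftrightarrow\quad \delta^2>\mu_1E\;}
\label{main}
\end{equation}
Outside the parabolic window $\delta^2\le\mu_1E$, a macroscopic Higgs oscillation never transfers more than a bounded number of atoms to the Goldstone mode. This includes all the higher resonances at which an instability would be expected. The window has a simple meaning. The fraction of atoms in mode 0 oscillates between
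\begin{equation}
\rho_\pm=\frac{1+\mu_1}{2}\pm\sqrt{\mu_1E},
\label{turning}
\end{equation}
and decay occurs precisely when this range contains $\mu_2$.

Inside the window, the field in cavity 2 is amplified. In mean-field theory a small field obeys a Lam\'e equation and grows at the rate
\begin{equation}
\Gamma=\omega\sigma Z(\beta,k),\qquad
\sn^2\beta=\frac{\rho_-(\rho_+-\mu_2)}{\mu_2(\rho_+-\rho_-)} .
\label{rate}
\end{equation}
Here $Z$ is the Jacobi zeta function, $\sigma^2=(e-\rho_-)/\mu_1$, $k^2=(\rho_+-\rho_-)/(e-\rho_-)$ and $e=\rho_+\rho_-/\mu_1$. For small amplitudes, $\Gamma\simeq\omega[(\mu_1E-\delta^2)/(1-\mu_1^2)]^{1/2}$.

The conserved charge also fixes where the growth stops. Among the mean-field trajectories that grow out of the Higgs oscillation from an infinitesimal seed, the peak fraction of atoms in mode 2 and the peak photon number in cavity 2 have the least upper bounds
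\begin{equation}
\rho_2^{\max}=\frac{\mu_1E-\delta^2}{\mu_2-\mu_1},\qquad
n_{\rm ph}^{\max}=\frac{N\omega}{|\Delta_2|}\,\rho_2^{\max}.
\label{peak}
\end{equation}

As an illustration, take $N=2\times10^5$ and $\omega/2\pi=3.7$\,kHz as in Ref.~\cite{Leonard2}, together with $\mu_1=0.6$, $\mu_2=0.8$, $|\Delta_2|/2\pi=4$\,MHz and $\sqrt{\mu_1E}=0.1$. The formulas give a growth time of about $0.35$\,ms and a burst of up to nine photons. This time is much shorter than the damping time of about 15\,ms reported there.

These results are exact for Eq.~(\ref{H}) only. The experiment has a second momentum manifold, estimated in Ref.~\cite{Leonard2} to shift the frequencies by less than 10\%. It also has contact interactions, photon loss and the higher-order scattering analyzed in Ref.~\cite{Lang}. We expect these terms to break the conservation of $\hat Q$, and we have not computed the resulting lifetime. Equation~(\ref{main}) implies that a macroscopic transfer observed outside the window must come from such effects.

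The cavity detuning thus switches the Higgs mode between a protected and a decaying regime. The spectrum and the criterion (\ref{main}) extend to any number of cavities with equal recoil energies, with one window for each Goldstone mode. Multimode resonators could use this to select the mode into which a Higgs excitation decays.

\section*{SUPPLEMENTARY INFORMATION}

\section*{Microscopic model}

\subsection*{Conserved charges}
We set $\hbar=\omega=1$ and $\epsilon=1/4N$, and omit hats. We allow $M$ cavities with $0=\mu_0<\mu_1<\dots<\mu_M$, so that the sum in Eq.~(\ref{H}) runs up to $M$. Define $b_0=ic_0$, $b_i=c_i$ and $L_{ab}=-i(b_a^\dagger b_b-b_b^\dagger b_a)$. Then $L_{0i}=-X_i$, $L_{12}=C$ and
\begin{equation}
L_{ab}^2=2y_ay_b-\tfrac12-b_a^{\dagger2}b_b^2-b_b^{\dagger2}b_a^2,
\label{L2}
\end{equation}
with $y_a=n_a+\frac12$. The operators
\begin{equation}
R_a=n_a-\epsilon\sum_{b\ne a}\frac{L_{ab}^2}{\mu_a-\mu_b}
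\label{R}
\end{equation}
are the rational su(1,1) Gaudin charges \cite{Gaudin,Dukelsky}, up to constants and normalization. They sum to $N$, and comparison with Eq.~(\ref{H}) gives
\begin{equation}
H=\sum_{i\ge1}R_i=N-R_0 .
\end{equation}
For two cavities, $Q=-4NdR_2$.

For $M=2$ the commutator can be checked directly. The term of order $\epsilon$ in $[R_1,R_2]$ is proportional to $[n_1+n_2,L_{12}^2]=0$. Since $L_{01}^2+L_{02}^2+L_{12}^2$ commutes with each $L_{ab}$, the remaining term is
\[
\epsilon^2[L_{01}^2,L_{02}^2]\Bigl(\frac1{\mu_1\mu_2}-\frac1{\mu_1d}+\frac1{\mu_2d}\Bigr)=0 .
\]
For general $M$, commutativity follows from the common eigenbasis constructed next.

\subsection*{Exact spectrum}
We include the Bethe ansatz calculation to fix all constants. Represent $b_a^\dagger=w_a$ and $b_a=\partial_a$, so that $L_{ab}^2=-D^2$ with $D=w_a\partial_b-w_b\partial_a$. Take
\[
\Psi=w^\nu\prod_{\alpha=1}^PB_\alpha,\qquad B_\alpha=\sum_a\frac{w_a^2}{u_{\alpha a}},
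\]
where $w^\nu=\prod_aw_a^{\nu_a}$ and $u_{\alpha a}=u_\alpha-\mu_a$. Using $DB_\alpha=2w_aw_b(\mu_b-\mu_a)/(u_{\alpha a}u_{\alpha b})$, the three types of term in $D^2\Psi$ are
\begin{gather*}
D^2w^\nu=-(\nu_a+\nu_b+2\nu_a\nu_b)\,w^\nu,\\
\frac{D^2B_\alpha+2w^{-\nu}(Dw^\nu)DB_\alpha}{\mu_a-\mu_b}
=\frac{8(\zeta_aw_b^2-\zeta_bw_a^2)}{u_{\alpha a}u_{\alpha b}},\\
\sum_{b\ne a}\frac{2(DB_\alpha)(DB_\beta)}{\mu_a-\mu_b}
=\frac{8w_a^2}{u_\beta-u_\alpha}\Bigl(\frac{B_\beta}{u_{\alpha a}}-\frac{B_\alpha}{u_{\beta a}}\Bigr).
\end{gather*}
Adding $w_a\partial_a\Psi$ gives
\begin{align}
\frac{R_a\Psi}{\Psi}={}&\nu_a-\epsilon\sum_{b\ne a}\frac{\nu_a+\nu_b+2\nu_a\nu_b}{\mu_a-\mu_b}
+\sum_\alpha\frac{8\epsilon\zeta_a}{u_{\alpha a}}\nonumber\\
&+\sum_\alpha\frac{8\epsilon w_a^2}{u_{\alpha a}B_\alpha}\frac{\partial U}{\partial u_\alpha},
\label{action}
\end{align}
where
\[
U=N\sum_\alpha u_\alpha-\sum_{\alpha,a}\zeta_a\ln|u_{\alpha a}|-\sum_{\alpha<\beta}\ln|u_\alpha-u_\beta| .
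\]
The conditions $\partial U/\partial u_\alpha=0$ are Eqs.~(\ref{bethe}). When they hold, $\Psi$ is a joint eigenvector, and $a=0$ gives Eq.~(\ref{levels}).

Completeness follows from the electrostatic argument of Stieltjes \cite{Szego}. Fix the number of ordered roots in each of the $M+1$ intervals. On this convex region $U$ is strictly convex, and it diverges at the boundary and at infinity. It therefore has exactly one critical point. There are $\binom{P+M}{M}$ regions, which is the dimension of the parity sector.

It remains to show independence. By Eq.~(\ref{bethe}), the polynomial $\Phi=\prod_\alpha(u-u_\alpha)$ satisfies
\[
\Phi''+2\Bigl(\sum_a\frac{\zeta_a}{u-\mu_a}-N\Bigr)\Phi'
=-\Phi\sum_{a,\alpha}\frac{2\zeta_a}{(u-\mu_a)u_{\alpha a}} .
\]
Indeed, after division by $\Phi$ both sides have the same poles and residues and vanish at infinity. By Eq.~(\ref{action}), the coefficients of this equation depend only on the joint eigenvalues. The Wronskian of two solutions is a multiple of $e^{2Nu}\prod_a|u-\mu_a|^{-2\zeta_a}$, which is a polynomial only if it vanishes. Different root sets thus have different joint eigenvalues, and the states $\Psi$ form a basis.

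\section*{Mean-field dynamics}

\subsection*{Equations of motion}
In this section $M=2$. Replace $c_a$ by $\sqrt N\psi_a$, and write $\rho_a=|\psi_a|^2$, $\psi_0^*\psi_i=s_i+iv_i$ and $l=\Im\psi_1^*\psi_2$. The energy per atom is $h=r_1+r_2$, where
\begin{equation}
r_1=\rho_1-\frac{s_1^2}{\mu_1}+\frac{l^2}{d},\qquad
r_2=\rho_2-\frac{s_2^2}{\mu_2}-\frac{l^2}{d}
\label{r}
\end{equation}
are the limits of $R_{1,2}/N$. Its minimum is $h_0=-(1-\mu_1)^2/4\mu_1$, and $E=h-h_0$. The allowed range of $E$ corresponds to $h_0<h<0$. The equations of motion
\[
i\dot\psi_i=\psi_i-\frac{s_i\psi_0}{\mu_i},\qquad i\dot\psi_0=-\sum_i\frac{s_i\psi_i}{\mu_i}
\]
imply
\begin{equation}
\dot\rho_i=\frac{2s_iv_i}{\mu_i},\quad
\dot s_2=v_2+\frac{s_1l}{\mu_1},\quad
\dot l=-\frac{d\,s_1s_2}{\mu_1\mu_2}.
\label{eom}
\end{equation}
These confirm that $\dot r_2=0$.

\subsection*{Higgs oscillation}
For $\psi_2=0$, write $\psi_0=\sqrt\rho\,e^{i\theta}$ and $e=1-h$. Energy conservation gives $s_1^2=\mu_1(e-\rho)$, and hence $1+\dot\theta=e/\rho$. Moreover,
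\[
v_1^2=\rho(1-\rho)-s_1^2=(\rho-\rho_-)(\rho_+-\rho),
\]
with $\rho_++\rho_-=1+\mu_1$ and $\rho_+\rho_-=\mu_1e$. These are the values in Eq.~(\ref{turning}), and $\mu_1<\rho_-<\rho_+<1<e$. Equation~(\ref{eom}) now gives
\begin{equation}
\dot\rho^2=\frac4{\mu_1}(e-\rho)(\rho-\rho_-)(\rho_+-\rho).
\label{cubic}
\end{equation}
The solution is $\rho=\rho_-+(\rho_+-\rho_-)\sn^2(\sigma t,k)$, with $\sigma$ and $k$ as in the main text. For $E\to0$ its frequency tends to $2\sigma=\omega_H$.

\subsection*{Goldstone response}
To linear order in $\psi_2=e^{i\theta}(q+ip)$,
\begin{equation}
\dot q=\frac e\rho\,p,\qquad \dot p=-\Bigl(\frac e\rho-\frac\rho{\mu_2}\Bigr)q .
\label{lin}
\end{equation}
At $E=0$ this gives $\omega_G$ in Eq.~(\ref{freq}). For general $E$ we use the variable $s_2=\sqrt\rho\,q$, which is proportional to the field in cavity 2. It obeys
\[
\ddot s_2+\Bigl[\frac{e^2}{\rho^2}-\frac e{\mu_2}-\frac{\partial_t^2\sqrt\rho}{\sqrt\rho}\Bigr]s_2=0 .
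\]
Equation~(\ref{cubic}) implies
\[
\frac{\partial_t^2\sqrt\rho}{\sqrt\rho}=\frac{e^2}{\rho^2}+\frac{2\rho-1-\mu_1-e}{\mu_1},
\]
so the terms in $\rho^{-2}$ cancel. With $\tau=\sigma t$ we are left with
\begin{gather}
\partial_\tau^2s_2+(A-2k^2\sn^2\tau)\,s_2=0,\label{lame}\\
A=k^2+\frac{ed}{\mu_2(e-\rho_-)} .\nonumber
\end{gather}

This is the Lam\'e equation of index one, which also governs parametric resonance in quartic field theories \cite{Greene}. We use its classical solution \cite{WW}. All solutions are bounded for $k^2<A<1$ and for $A>1+k^2$. For $A=1+k^2\cn^2\beta$ with $0<\beta<K(k)$, two solutions have the form $e^{\pm Z(\beta)\tau}$ times a periodic function. At $A=1$ and $A=1+k^2$ one solution is $\cn\tau$ or $\sn\tau$, and the second grows linearly.

In our case $A>k^2$, and
\[
A-1=\frac{\rho_+(\mu_2-\rho_-)}{\mu_2(e-\rho_-)},\quad
1+k^2-A=\frac{\rho_-(\rho_+-\mu_2)}{\mu_2(e-\rho_-)} .
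\]
An unbounded solution therefore exists if and only if $\rho_-\le\mu_2\le\rho_+$, that is, $\delta^2\le\mu_1E$. The second relation gives Eq.~(\ref{rate}). The small-amplitude form follows from $Z\simeq\frac12k^2\sn\beta\cn\beta$.

\subsection*{Selection rule}
Here we adapt the idea of Ref.~\cite{LRT}. Let $I_{H,G}$ and $\theta_{H,G}$ be the actions and angles of the two linear modes. At the ground state, the quadratic part of $r_2$ is $\delta\,(q^2/\mu_2+p^2/d)$. By Eq.~(\ref{lin}), the Goldstone energy is a positive multiple of $q^2/\mu_2+p^2/d$. The quadratic part of $r_2$ is thus $\varrho I_G$, with $\varrho\ne0$ if $\delta\neq0$.

Suppose that $h$ and $r_2$ depend only on the actions below some degree. Consider a monomial of that degree with angular factor $e^{i(m_H\theta_H+m_G\theta_G)}\neq1$, and let $h'$ and $r'$ be its coefficients in $h$ and $r_2$. The vanishing Poisson bracket requires
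\[
(m_H\omega_H+m_G\omega_G)\,r'=m_G\varrho\,h' .
\]
For $\delta\ne0$ the two prefactors cannot both vanish. One canonical transformation therefore removes the monomial from both functions. By induction, the normal form of $h$ depends only on the actions, even if $\omega_H/\omega_G$ is rational. Finally, Eq.~(\ref{freq}) shows that $\omega_H=2\omega_G$ is equivalent to $\delta=0$.

\subsection*{Peak conversion}
Let $\delta^2<\mu_1E$, so that the Higgs orbit is hyperbolic. The trajectories growing out of it form its unstable manifold, whose closure we call $\mathcal U$. On $\mathcal U$ we have $r_2=0$ and $r_1=h<0$.

Regard complex numbers as vectors in $\mathbb R^2$. Then $r_2=\psi_2\cdot G\psi_2$, with
\[
G=1-\frac{\psi_0\psi_0^{T}}{\mu_2}-\frac{(i\psi_1)(i\psi_1)^{T}}{d}.
\]
Its determinant is $1-\rho_0/\mu_2-\rho_1/d+s_1^2/(\mu_2d)$. We eliminate $s_1$ with Eq.~(\ref{r}) and use
\begin{equation}
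(\mu_2-1)d-\mu_1h=\delta^2-\mu_1E .
\label{ident}
\end{equation}
On $\mathcal U$ this gives
\begin{equation}
\mu_2d\,\det G=\delta^2-\mu_1E+d\rho_2+\frac{\mu_1l^2}{d}.
\label{det}
\end{equation}
If $\psi_2\ne0$, the condition $r_2=0$ forces $\det G\le0$. Hence $\rho_2\le\rho_2^{\max}$. It also gives $s_2^2\le\mu_2\rho_2$.

We now show that both bounds are attained on $\mathcal U$. The flow generated by $r_2$ commutes with the time evolution and fixes every point with $\psi_2=0$. The compact set $\mathcal U$ is therefore invariant under both flows. Take a point where $\rho_2$ is largest on $\mathcal U$; there $\psi_2\ne0$. Stationarity of $\rho_2$ under the $r_2$ flow means $(i\psi_2)\cdot G\psi_2=0$. Together with $r_2=0$, this gives $G\psi_2=0$, that is,
\[
\psi_2=\frac{s_2}{\mu_2}\psi_0+\frac{il}{d}\psi_1 .
\]
In particular, $\det G=0$ and $v_2=ls_1/d$. Also $s_1\ne0$, because $r_1<0$.

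Suppose that $l\ne0$. Then $v_2\ne0$, so $\dot\rho_2=0$ requires $s_2=0$. Equation~(\ref{eom}) gives $\ddot\rho_2=2v_2^2/\mu_1>0$, which is impossible at a maximum. Thus $l=0$, and Eqs.~(\ref{det}) and (\ref{r}) give $\rho_2=\rho_2^{\max}$ and $s_2^2=\mu_2\rho_2^{\max}$. The photon number is $4\lambda^2Ns_2^2/\Delta_2^2=N\omega s_2^2/(\mu_2|\Delta_2|)$, which proves Eq.~(\ref{peak}).

\section*{Quantum dynamics}

\subsection*{Bound for all times}
We return to general $M$ and fix a mode $j\ge2$. Sums over $a$ and $b$ now exclude $j$. Put $d_a=\mu_j-\mu_a$ and $m=n_j+\frac12$, and define the conserved operator
\[
\Lambda=1-\frac1N\sum_a\frac{R_a}{d_a}.
\]
For $\gamma>0$, let $\Pi$ be the spectral projector onto $\Lambda\ge\gamma$. We prove that every $N$-atom state satisfies, for all $t$,
\begin{equation}
\|m\Psi(t)\|\le K\|m\Psi(0)\|+(N+\tfrac12)\|(1-\Pi)\Psi(0)\| .
\label{bound}
\end{equation}
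Here and below, $K,K_1,\dots$ depend only on $\gamma$ and the $\mu_a$.

\emph{Step 1: splitting the charge.} Define
\[
T=1-2\epsilon\sum_a\frac{y_a}{d_a},\qquad B=2\epsilon\sum_a\frac{b_a^2}{d_a},
\]
together with $V=B^\dagger b_j^2$ and $W=\frac12(BB^\dagger+B^\dagger B)$. Both $T$ and $W$ commute with $m$, and their norms on the $N$-atom space are bounded independently of $N$. By Eq.~(\ref{L2}), the operator
\[
S=mT+\tfrac12(V+V^\dagger)
\]
differs from $R_j$ by a constant, so it is conserved.

We have $b_j^{\dagger2}b_j^2=m^2-2m+\frac34$ and $b_j^2b_j^{\dagger2}=m^2+2m+\frac34$. Therefore
\[
\tfrac12(V^\dagger V+VV^\dagger)=(m^2+\tfrac34)W-m[B,B^\dagger].
\]
Since $[B,B^\dagger]\ge0$, every vector $\varphi$ satisfies
\begin{equation}
\|(S-mT)\varphi\|^2\le\langle\varphi|(m^2+\tfrac34)W|\varphi\rangle .
\label{split}
\end{equation}
As $m\ge\frac12$, this implies
\begin{equation}
\|(1+S^2)^{1/2}\varphi\|\le K_1\|m\varphi\|.
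\label{easy}
\end{equation}
Expanding the left side of Eq.~(\ref{split}) also gives
\begin{equation}
\langle\varphi|m^2(T^2-W)|\varphi\rangle\le K_2\bigl(\|S\varphi\|\,\|m\varphi\|+\|\varphi\|^2\bigr).
\label{upper}
\end{equation}

\emph{Step 2: quantum version of Eq.~(\ref{det}).} From Eq.~(\ref{L2}),
\[
T^2-W=1-\sum_a\frac{n_a}{Nd_a}+4\epsilon^2\sum_{a<b}\frac{L_{ab}^2}{d_ad_b}-\eta ,
\]
where
\[
\eta=\sum_a\Bigl(\frac{2\epsilon}{d_a}+\frac{3\epsilon^2}{d_a^2}\Bigr)-\sum_{a<b}\frac{2\epsilon^2}{d_ad_b}
\]
is a number of order $1/N$. Using Eq.~(\ref{R}) and $d_a^{-1}-d_b^{-1}=(\mu_a-\mu_b)/(d_ad_b)$, we obtain
\begin{equation}
T^2-W=\Lambda+4\epsilon^2\sum_a\frac{L_{aj}^2}{d_a^2}-\eta .
\label{qdet}
\end{equation}
The middle term stays almost positive when multiplied by $m^2$. Indeed,
\[
\tfrac12\{m^2,L_{aj}^2\}=mL_{aj}^2m-2(b_a^{\dagger2}b_j^2+b_j^{\dagger2}b_a^2),
\]
while $\|b_a^2\varphi\|\le N\|\varphi\|$ and $\|b_j^2\varphi\|\le\|m\varphi\|$. Hence
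\begin{equation}
\Re\langle\varphi|m^2L_{aj}^2|\varphi\rangle\ge-4N\|\varphi\|\,\|m\varphi\| .
\label{lower}
\end{equation}

\emph{Step 3: extremal state.} We may assume $\Pi\neq0$. Let $F=(1+S^2)^{-1/2}$, which commutes with $\Lambda$ and $\Pi$. Let $\xi^2$ be the largest eigenvalue of $\Pi Fm^2F\Pi$, with normalized eigenvector $\chi=\Pi\chi$. The vector $\varphi=F\chi$ has $\|\varphi\|\le1$, $\|S\varphi\|\le1$ and $\|m\varphi\|=\xi$. Moreover,
\[
\langle\varphi|m^2\Lambda|\varphi\rangle
=\langle\chi|\Pi Fm^2F\Pi\Lambda|\chi\rangle
=\xi^2\langle\chi|\Lambda|\chi\rangle\ge\gamma\xi^2 .
\]
Inserting Eqs.~(\ref{qdet}) and (\ref{lower}) into Eq.~(\ref{upper}) gives
\[
(\gamma-\eta)\,\xi^2\le K_3(\xi+1).
\]
This bounds $\xi$ once $N$ is large enough that $\eta\le\gamma/2$. For the finitely many smaller $N$, we use $\xi\le N+\frac12$. Thus $\xi\le K_4$ for all $N$, which means
\[
\|m\Pi\Psi\|\le K_4\|(1+S^2)^{1/2}\Psi\|
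\]
for every $\Psi$. The right side is constant in time and is bounded at $t=0$ by Eq.~(\ref{easy}). The norm of $(1-\Pi)\Psi$ is also constant, and $\|m\|=N+\frac12$. This proves Eq.~(\ref{bound}).

\subsection*{Outside the window}
Take $j=2$ and the product state $\Psi$ of the main text, for which $\|m\Psi\|=\frac12$. Its mean-field charges are $r_0=1-h$ and $r_1=h$, and all others vanish. By Eq.~(\ref{ident}), the mean-field value of $\Lambda$ is
\[
\Lambda_0=1-\frac{1-h}{\mu_2}-\frac hd=\frac{\delta^2-\mu_1E}{\mu_2d}.
\]
It is positive exactly outside the window.

The operator $\Lambda-\Lambda_0$ is a polynomial without constant term in the centered one-body averages $(n_a-\langle n_a\rangle)/N$ and $(L_{ab}-\langle L_{ab}\rangle)/N$. Each of these is bounded independently of $N$. Any two of them applied to $\Psi$ give a vector of norm $O(1/N)$. To see this, expand the squared norm over four atom indices: a term vanishes unless every index is repeated, which leaves $O(N^2)$ terms, each of size $O(N^{-4})$. It follows that $\|(\Lambda-\Lambda_0)^2\Psi\|=O(1/N)$.

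Choosing $\gamma=\Lambda_0/2$, we find
\[
\|(1-\Pi)\Psi\|\le\frac{4}{\Lambda_0^2}\|(\Lambda-\Lambda_0)^2\Psi\|=O(1/N).
\]
Equation~(\ref{bound}) now bounds $\langle n_2^2\rangle$, and therefore $\langle n_2\rangle$, uniformly in $N$ and $t$.

\subsection*{Inside the window}
We use the standard fixed-time mean-field limit \cite{Hepp,LNS}. For an initial product state and a two-body coupling of order $1/N$, the state of the atoms outside the mean-field orbital converges in norm as $N\to\infty$. Its limit is the vacuum evolved with the quadratic Bogoliubov Hamiltonian. For finitely many modes this takes one application of Duhamel's formula. Up to a phase, the two generators differ by terms bounded by a constant times $N^{-1/2}(\mathcal N+1)^2$. Here $\mathcal N$ counts the atoms outside the orbital, and its moments stay finite under a quadratic evolution.

By the symmetry $c_2\to-c_2$, mode 2 decouples in the Bogoliubov Hamiltonian and evolves according to Eq.~(\ref{lin}). Let $\mathcal M(t)$ be the real $2\times2$ propagator of that equation. The evolved vacuum contains $(\operatorname{tr}\mathcal M^T\mathcal M-2)/4$ atoms in mode 2. Norm convergence and Fatou's lemma give
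\[
\liminf_{N\to\infty}\langle n_2(t)\rangle\ge\tfrac14\bigl[\operatorname{tr}\mathcal M(t)^T\mathcal M(t)-2\bigr].
\]
For $\delta^2\le\mu_1E$, Eq.~(\ref{lame}) has an unbounded solution, so the right side is unbounded in $t$. This completes the proof of Eq.~(\ref{main}). For $M>2$, the same two arguments apply to each mode $j\ge2$, with $\mu_2$ replaced by $\mu_j$.

\begin{thebibliography}{99}
\bibitem{Pekker} D. Pekker and C. M. Varma, Annu. Rev. Condens. Matter Phys. \textbf{6}, 269 (2015).
\bibitem{Podolsky} D. Podolsky, A. Auerbach and D. P. Arovas, Phys. Rev. B \textbf{84}, 174522 (2011).
\bibitem{Leonard1} J. L\'eonard, A. Morales, P. Zupancic, T. Esslinger and T. Donner, Nature \textbf{543}, 87 (2017).
\bibitem{Leonard2} J. L\'eonard, A. Morales, P. Zupancic, T. Donner and T. Esslinger, Science \textbf{358}, 1415 (2017); arXiv:1704.05803.
\bibitem{Lang} J. Lang, F. Piazza and W. Zwerger, New J. Phys. \textbf{19}, 123027 (2017); arXiv:1707.00017.
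\bibitem{Su} Y. Su \emph{et al.}, Phys. Rev. B \textbf{102}, 125102 (2020).
\bibitem{Vlasiuk} E. Vlasiuk, A. G\'omez-Salvador and E. Demler, arXiv:2612.41426.
\bibitem{Miao} C. Miao \emph{et al.}, arXiv:2610.19219.
\bibitem{LRT} M. V. Libanov, V. A. Rubakov and S. V. Troitsky, arXiv:hep-ph/9307213 and arXiv:hep-ph/9308278.
\bibitem{Gaudin} M. Gaudin, J. Phys. (Paris) \textbf{37}, 1087 (1976); R. W. Richardson, J. Math. Phys. \textbf{9}, 1327 (1968).
\bibitem{Dukelsky} J. Dukelsky, C. Esebbag and P. Schuck, Phys. Rev. Lett. \textbf{87}, 066403 (2001).
\bibitem{Ortiz} G. Ortiz, R. Somma, J. Dukelsky and S. Rombouts, Nucl. Phys. B \textbf{707}, 421 (2005).
\bibitem{Lamacraft} A. Lamacraft, Phys. Rev. A \textbf{83}, 033605 (2011).
\bibitem{Kastner} M. Kastner, V. Menet and J. N. Kriel, arXiv:2007.13128.
\bibitem{Emary} C. Emary and T. Brandes, Phys. Rev. E \textbf{67}, 066203 (2003).
\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials} (AMS, 1975), Sec.~6.8.
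\bibitem{Greene} P. B. Greene, L. Kofman, A. Linde and A. A. Starobinsky, Phys. Rev. D \textbf{56}, 6175 (1997).
\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis} (Cambridge, 1927), Ch.~XXIII; W. Magnus and S. Winkler, \emph{Hill's Equation} (Interscience, 1966).
\bibitem{Hepp} K. Hepp, Commun. Math. Phys. \textbf{35}, 265 (1974).
\bibitem{LNS} M. Lewin, P. T. Nam and B. Schlein, Amer. J. Math. \textbf{137}, 1613 (2015).
\end{thebibliography}

\end{document}
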